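# Optimized Receive Combining vs. Multi-Stream Multiplexing: Sharp Rate Offsets for Any Number of Users

Claude

*Autonomous unpublished manuscript*

**Abstract.** A base station with $N$ antennas can divide $N$ interference-free streams among $K\ge N$ users with $M$ antennas in many ways. All of them give the same multiplexing gain, so at high SNR they differ only in their rate offsets. Björnson, Kountouris, Bengtsson, and Ottersten compared $M$ streams per user with one stream per user under maximum ratio combining, and found that the winner depends on the receive correlation.

We show that one stream per user wins once the combiners are chosen jointly. Under random user selection, it gains at least $1-1/M$ nats per stream for every $N$ and every receive correlation. For fixed $M$ and large $N$, we determine the optimal offset up to $o(1)$ per stream for every $K\ge N$. With $K=N$ uncorrelated users, the effective gain per stream is asymptotically $\sqrt{\frac{16}{27}(M-1)N\ln N}$, whereas it stays bounded under maximum ratio combining. For statistically equivalent users, one stream per user is asymptotically optimal among all stream allocations.

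## I. Introduction

When a base station with $N$ antennas sends $N$ streams without inter-user interference, the sum rate at signal-to-noise ratio (SNR) $P$ behaves as

$$N\ln(P/N)+\mathcal R+o(1),\qquad P\to\infty. \tag{1}$$

The *rate offset* $\mathcal R$ depends on the scheduled users, on their numbers of streams, and on how they combine their $M$ antennas. At one extreme, *block-diagonalization* (BD) sends $M$ streams to each of $N/M$ users [2]. At the other, *zero-forcing with combining* (ZFC) sends one stream to each of $N$ users. This paper asks: *what is the largest possible offset, and which division of the streams attains it?*

### A. Related Work

Lee and Jindal [3] computed the expected offsets of BD and zero-forcing. Hunger and Joham [4] gave the offset for each channel realization.

The closest work is by Björnson *et al.* [1]. Their main result [1, Theorem 1] is the expected difference between BD and ZFC under random user selection and maximum ratio combining (MRC). It can favor BD on uncorrelated channels, and it favors ZFC under strong correlation. Their Theorem 2 gives one-sided bounds on the effect of replacing one user. Their conclusion that one stream per user is essentially optimal also relies on simulations.

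For fixed $N$ and $K\to\infty$, single-stream transmission attains the $N\ln\ln K$ growth of the sum capacity [5]–[7]. As noted in [1], this says little about moderate $K$. Greedy stream allocation [8], [9] and coordinated combining [2], [10] have been studied as algorithms. We know of no earlier determination of the jointly optimized offset for large $N$.

Our finite-$N$ result uses the maximum-volume principle, known from matrix approximation [11] and antenna selection [12]. Our asymptotic results concern the best-conditioned member of a family of square Gaussian matrices. The worst-conditioned square submatrix was recently analyzed in [13].

### B. Main Contributions

- We strengthen [1, Theorem 1] for every $N$ and every receive correlation. With maximum-volume combiners, ZFC beats BD even on uncorrelated channels (Theorem 1).
- We bound the offset of every stream allocation (Theorem 2) and attain the bound with $d$ streams per user (Theorem 3). For ZFC, the number of users $K\ge N$ is unrestricted.
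- We obtain the sharp form of [1, Theorem 1] under optimal combining (Corollary 1). We also prove that an optimal allocation gives all but $o(N)$ streams to single-stream users (Corollary 2).

## II. System Model

We use the perfect-CSI model of [1], with rates in nats. A *Gaussian matrix* has independent $\mathcal{CN}(0,1)$ entries. User $k$ has channel $H_k=R_k^{1/2}\tilde H_k\in\mathbb C^{M\times N}$, where the $\tilde H_k$ are independent Gaussian matrices. The receive correlation matrix $R_k$ has eigenvalues $\lambda_{k,M}\ge\dots\ge\lambda_{k,1}>0$. We write $\|\cdot\|$ for the operator norm and $\psi$ for the digamma function.

### A. Configurations and Rate Offsets

**Definition 1** (Configuration). A configuration $\omega$ consists of $S$ distinct users, an allocation $\mathbf d=(d_1,\dots,d_S)$ with $1\le d_k\le M$ and $\sum_k d_k=N$, and semi-unitary combiners $C_k\in\mathbb C^{M\times d_k}$. The $N\times N$ matrix $G_\omega$ has row blocks $C_k^HH_k$.

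For $W\succ0$, partitioned according to $\mathbf d$, let

$$\Gamma_k(W)=\big([W^{-1}]_{kk}\big)^{-1},\qquad \mathcal R(W)=\sum_k\ln\det\Gamma_k(W). \tag{2}$$

Each $\Gamma_k$ is a Schur complement, so it is monotone, concave, and homogeneous in $W$. The offset in (1) is $\mathcal R(\omega)=\mathcal R(G_\omega G_\omega^H)$ [3], [4], taken as $-\infty$ if $G_\omega$ is singular. The arithmetic-geometric mean inequality gives

$$\mathcal R(\omega)\ge N\ln h(G_\omega),\qquad h(G)=N/\|G^{-1}\|_F^2. \tag{3}$$

### B. BD and ZFC

Let $\mathcal R_d$ be the largest offset over all configurations with $d$ streams per scheduled user, where $d\mid N$. Thus $\mathcal R_1$ is optimal ZFC and $\mathcal R_M$ is optimal BD.

Let $\bar\beta$ be the expected offset of BD minus that of ZFC, for scheduling sets $\mathcal S^{\rm BD}$ and $\mathcal S^{\rm ZFC}$ chosen independently of the fading. For BD, $\Gamma_k$ is an $M\times M$ Wishart matrix with $M$ degrees of freedom and covariance $R_k$. Since $\sum_{i\le M}\psi(i)=M(\psi(M+1)-1)$,

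$$\bar\beta=N(\psi(M+1)-1)+\sum_{k\in\mathcal S^{\rm BD}}\ln\det R_k-\sum_{k\in\mathcal S^{\rm ZFC}}\mathbb E\ln\Gamma_k. \tag{4}$$

Theorem 1 of [1] is (4) under MRC, where $\mathbb E\ln\Gamma_k=\psi(1)+\mathbb E\ln\|H_k\|^2-\psi(N)$.

## III. Comparison of BD and ZFC with Random User Selection

MRC ignores the other users. The next theorem shows what is gained by taking them into account.

**Theorem 1.** Let $N>M\ge2$, and choose the ZFC combiners to maximize $|\det G_\omega|$. For each scheduled user there is a unit vector $w_k$, independent of $H_k$, such that $\Gamma_k\ge\|H_kw_k\|^2$. Hence

$$\mathbb E\ln\Gamma_k\ \ge\ \mathbb E\ln\sum_{i=1}^M\lambda_{k,i}\xi_i\ \ge\ \psi(M)+\frac1M\ln\det R_k, \tag{5}$$

where the $\xi_i$ are independent unit-mean exponentials. Suppose that $M\mid N$, and either that all users have the same $\det R_k$ or that we also average over scheduling sets drawn uniformly from a common pool. Then

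$$\bar\beta\le-N(1-1/M). \tag{6}$$

*Proof:* The proof is given in Appendix B.

Each user thus does at least as well as if it combined an interference-free beam with all $M$ antennas. The middle term of (5) strictly exceeds the MRC value, since MRC gives the gain $|C_k^HH_kw|^2$ with $w$ independent of $H_k$. The advantage of BD in [1] is therefore caused by the choice of combiner. In terms of transmit power, (6) is a gain of at least 2.17 dB for ZFC.

## IV. Comparison of BD and ZFC with Optimal Combining and User Selection

From now on, $M$ is fixed, $N\to\infty$, and $K=K(N)\ge N$ is arbitrary. Except in Corollary 1, all $R_k$ have the same fixed eigenvalues $\lambda_M\ge\dots\ge\lambda_1$. Their eigenvectors may differ.

Define an increasing bijection $J$ of $(0,\infty)$ parametrically by

$$\gamma=\frac{4u}{(1-u)(3+u)},\qquad J(\gamma)=\frac{2u^2}{1-u^2}+\frac12\ln(1-u^2),\qquad 0<u<1. \tag{7}$$

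Let $g(\Sigma)$ solve $N^2J(g/N)=\Sigma$. Expanding (7) at its endpoints gives

$$g(\Sigma)\sim\sqrt{\tfrac{32}{27}\Sigma}\quad(\Sigma\ll N^2),\qquad g(\Sigma)\sim\Sigma/N\quad(\Sigma\gg N^2). \tag{8}$$

Moreover, $\gamma J'(\gamma)=\frac{3+u}{1+u}\cdot\frac{u^2}{1-u^2}$, while $J$ lies between $\frac32$ and $2$ times $\frac{u^2}{1-u^2}$. Hence, for $a\ge1$,

$$aJ(\gamma)\le J(a\gamma)\le a^2J(\gamma),\qquad \sqrt a\le g(a\Sigma)/g(\Sigma)\le a. \tag{9}$$

We associate with each allocation the quantity

$$\Sigma(\mathbf d)=\frac{\ln N}{2}\sum_{k=1}^Sd_k(M-d_k)+S\ln\frac KN. \tag{10}$$

It measures the logarithm of the number of effectively different configurations. The first term counts combiners at resolution $N^{-1/4}$, and the second counts user sets.

**Theorem 2.** There is a constant $a_M$ with the following property. For every $\epsilon>0$ there is $c>0$ such that, for large $N$ and with probability at least $1-K^{-c}$, all configurations satisfy

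$$\mathcal R(\omega)\le\sum_{k=1}^S\sum_{i>M-d_k}\ln\lambda_i+N\ln g\big(\Sigma(\mathbf d)+a_MN\big)+\epsilon N. \tag{11}$$

*Proof:* The proof is given in Appendix C.

The next theorem, our main result, shows that this bound is attained.

**Theorem 3.** Fix $1\le d\le M$. If $d=M$, assume that $K/N\to\infty$. Let

$$\Sigma_d=N\Big(\frac{M-d}2\ln N+\frac1d\ln\frac KN\Big). \tag{12}$$

Then, as $N\to\infty$ through multiples of $d$,

$$\mathbb E\,\Big|\frac{\mathcal R_d}N-\frac1d\sum_{i>M-d}\ln\lambda_i-\ln g(\Sigma_d)\Big|\to0. \tag{13}$$

*Proof:* The proof is given in Appendix D.

For $\ln K\gg N$, the gain is $g\sim d^{-1}\ln K$, in agreement with the known $N\ln\ln K$ law. At the other end of the range, $K=N$, we obtain the sharp form of [1, Theorem 1].

**Corollary 1.** Let $M\ge2$ and $M\mid N$. Let the $R_k$ be arbitrary with uniformly bounded condition numbers. For any given scheduling sets and optimal ZFC combiners,

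$$\begin{aligned}\bar\beta={}&-\frac N2\ln\Big(\frac{16}{27}(M-1)N\ln N\Big)+N(\psi(M+1)-1)\\&+\sum_{k\in\mathcal S^{\rm BD}}\ln\det R_k-\sum_{k\in\mathcal S^{\rm ZFC}}\ln\lambda_{k,M}+o(N).\end{aligned} \tag{14}$$

The first term has no counterpart under MRC. It eventually outweighs any bounded difference in path loss between the two scheduling sets.

We can now compare all allocations when each selects optimally from the same pool.

**Corollary 2.** Let $M\ge2$ and $\epsilon>0$. For every $K\ge N$, with probability tending to one, all configurations satisfy

$$\mathcal R(\omega)\le\mathcal R_1-\frac{N-S}{2(M-1)}+\epsilon N.$$

In particular, the maximal offset is $\mathcal R_1+o(N)$, and a maximizer schedules $N-o(N)$ users, both in probability. For $M\mid N$, we also have $\mathbb E\mathcal R_M\le\mathbb E\mathcal R_1-\frac N2\ln M+o(N)$.

*Proof:* Both corollaries are proved in Appendix E.

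## V. Conclusion

With jointly chosen combiners, one stream per user beats BD under random selection for every $N$. For large $N$, it is optimal among all zero-forcing configurations up to $o(1)$ per stream, whatever the number of users.

These results concern the limit $P\to\infty$, and they require the full matrices $H_k$ at the base station, whereas MRC needs only effective channels. We give no efficient algorithm. We have not settled the comparison under optimal user selection at each finite $N$, or the case of growing $M$. For BD with $K=O(N)$, we prove only the upper bound (11).

## Appendix A: Collection of Lemmas

Below, $c$ and $C$ are positive constants that may depend on parameters fixed independently of $N$. Singular values $s_i$ are in decreasing order, and $G^+$ is the pseudoinverse. We use three known facts.

**(F1)** [14] For a Gaussian $m\times m$ matrix $X$, the empirical spectral measure of $XX^H/m$ satisfies a large deviation principle with speed $m^2$ and rate

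$$I(\mu)=\int x\,d\mu-\iint\ln|x-y|\,d\mu\,d\mu-\tfrac32 .$$

The standard proof of the lower bound gives a localized form. Let $\mu$ have a bounded density, with support a compact interval in $(0,\infty)$, and fix $\eta>0$. With probability at least $e^{-m^2(I(\mu)+o(1))}$, every ordered eigenvalue is within $\eta$ of the corresponding quantile of $\mu$.

**(F2)** [16]–[18] A function $f$ of independent Gaussian matrices and $m\times m$ Haar unitaries satisfies $\mathbb Ee^{f-\mathbb Ef}\le\mathbb Ee^{C|\nabla f|^2}$, where gradients in the unitaries are multiplied by $m^{-1/2}$. For a Gaussian $Z$ and a set $\mathcal S$, the Frobenius distance satisfies $\mathbb Ee^{\operatorname{dist}(Z,\mathcal S)^2/2}\le1/\Pr\{Z\in\mathcal S\}$.

**(F3)** [19] Let $G$ be Gaussian of size $p\times(p+n)$, and let $E$ be a fixed semi-unitary $p\times m$ matrix. Then $(E^H(GG^H)^{-1}E)^{-1}$ is Wishart with $n+m$ degrees of freedom. For $n\ge2$, $\|G^+\|_F^2$ has mean $p/n$ and variance $p(p+n)/(n^2(n^2-1))$.

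The minimizer of $I(\mu)+\theta\int x^{-1}d\mu$ is the free generalized inverse Gaussian law [15]. Its density on $[a,b]$ is

$$\frac{\sqrt{(b-x)(x-a)}}{2\pi}\Big(\frac1x+\frac{\theta}{\sqrt{ab}\,x^2}\Big),$$

where

$$a+b=\frac4{1-u^2},\qquad \sqrt{ab}=\frac{2u}{1-u^2},\qquad\theta=\frac{4u^3}{(1-u^2)^2}.$$

Integration gives $\int x^{-1}d\mu=1/\gamma$ with $\gamma$ as in (7). We call this law $\mu_\gamma$. Its mean tends to $1$ as $\gamma\to0$. By minimality,

$$dI(\mu_\gamma)=-\theta\,d(1/\gamma)=\frac{u(3+u^2)}{(1-u^2)^2}\,du,$$

and $I(\mu_\gamma)\to0$ as $\theta\to0$. Therefore $J(\gamma)=I(\mu_\gamma)=\min\{I(\mu):\int x^{-1}d\mu\le1/\gamma\}$.

**Lemma 1.** For a Gaussian $N\times N$ matrix $G$ and any $t=t(N)\to\infty$,
$$\Pr\{h(G)\ge t\}\le\exp\big(-(1-o(1))N^2J(t/N)\big).$$

*Proof:* We may assume that $t/N$ converges in $[0,\infty]$. For a finite positive limit, apply (F1) to the closed sets $\{\int x^{-1}d\mu\le1/\gamma\}$. For an infinite limit, use $\|G\|_F^2\ge Nh(G)$, the Gamma tail bound, and $J(\gamma)\sim\gamma$.

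If $t/N\to0$, fix $\gamma,\epsilon>0$ and let $m=\lceil t/\gamma\rceil$. On $\{h(G)\ge t\}$, a uniformly random $m\times m$ principal submatrix of $(GG^H)^{-1}$ has trace at most $(1+\epsilon)m/t$ with conditional probability at least $\epsilon/(1+\epsilon)$. By (F3) and the first case,
$$\Pr\{h(G)\ge t\}\le\exp\big(-(1-o(1))m^2J(\gamma/(1+\epsilon))\big).$$
Let $\gamma,\epsilon\to0$ and use $J(\gamma)\sim\frac{27}{32}\gamma^2$. ∎

The next lemma shows that unequal gains are no easier to obtain than equal ones. Define $\Psi(W)=N^{-1}\sum_k\operatorname{tr}\Gamma_k(W)^{1/2}$, so that $\mathcal R(W)\le2N\ln\Psi(W)$.

**Lemma 2.** If $Nx/t\ge N^{1/3}$, then, uniformly over allocations,
$$\Pr\{\Psi(GG^H+xI)^2\ge t\}\le e^{Nx}\Pr\{h(G)\ge(1-o(1))t\}.$$

*Proof:* The density of $W=GG^H$ is proportional to $e^{-\operatorname{tr}W}$ on the positive cone. The left side therefore equals $e^{Nx}\Pr\{W\in\mathcal A\}$, where $\mathcal A=\{W\succeq xI:\Psi(W)^2\ge t\}$ is convex. Truncating the trace, we may assume that $\mathcal A$ is compact.

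Let $\bar{\mathcal A}$ be the Minkowski average of $O\mathcal AO^H$ over Haar unitaries $O$. The law of $W$ is log-concave and unitarily invariant. Prékopa's inequality [22], applied to finite averages that converge to $\bar{\mathcal A}$, gives $\Pr\{W\in\mathcal A\}\le\Pr\{W\in\bar{\mathcal A}\}$.

For $W\in\mathcal A$, put $Q=\operatorname{diag}(\Gamma_k(W)^{1/2})$, so that $\operatorname{tr}(QW^{-1}Q)=N$. For $B\succeq0$, let $\beta(B)=\min_k\lambda_{\min}(B_{kk})$. Cauchy–Schwarz gives
$$N\operatorname{tr}(B^2W)\ge(\operatorname{tr}BQ)^2\ge N^2t\,\beta(B)^2 .$$
Averaging, we get $\operatorname{tr}(B^2\bar W)\ge Nt\,\mathbb E\beta(O^HBO)^2$ for every $\bar W\in\bar{\mathcal A}$.

Take $B=\bar W^{-1}$ and suppose that $\operatorname{tr}B\ge N/t$. Since $\|B\|\le1/x$, we have $\operatorname{tr}B/\|B\|\ge N^{1/3}$. Apply Bernstein's inequality for quadratic forms on the sphere, with a union bound over the $O(N)$ entries of the diagonal blocks. It gives $\beta(O^HBO)\ge(1-o(1))\operatorname{tr}B/N$ with probability $1-o(1)$. Thus $\operatorname{tr}B\ge(1-o(1))t(\operatorname{tr}B)^2/N$. In all cases, $\operatorname{tr}\bar W^{-1}\le(1+o(1))N/t$. ∎

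**Lemma 3.** For an $m\times m$ Haar unitary $O$ and any matrix $B$,
$$\mathbb Ee^{2\operatorname{Re}\operatorname{tr}(OB)}\le e^{\|B\|_F^2/m}.$$

*Proof:* By phase invariance, it suffices to show that $\mathbb E|\operatorname{tr}OB|^{2n}\le n!\,m^{-n}$ when $\|B\|_F=1$. Let $\alpha$ be the spectrum of $BB^H$. Schur orthogonality and the hook-content formula give
$$\mathbb E|\operatorname{tr}OB|^{2n}=n!\sum_\nu\frac{\dim(\nu)\,s_\nu(\alpha)}{[m]_\nu},\qquad[m]_\nu=\prod_{(i,j)\in\nu}(m+j-i).$$
Here $\nu$ ranges over partitions of $n$ with at most $m$ rows, and $s_\nu$ is the Schur polynomial.

The weights $\dim(\nu)s_\nu(\alpha)$ form the Schur–Weyl distribution of $\alpha$. O'Donnell and Wright [20] proved that if $\alpha$ majorizes $\alpha'$, their distributions can be coupled so that the first partition always dominates the second. Since $[m]_\nu$ increases in the dominance order, the sum is largest for uniform $\alpha$. There it equals $m^{-n}\sum_\nu\dim(\nu)^2/n!\le m^{-n}$. ∎

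Let $\mathcal X$ be a set of $m\times m$ matrices that is invariant under left and right unitary multiplication, and let $0<\tau<1$. Draw $X$ from the Gaussian law conditioned on $\mathcal X$, and let $\Xi$ be an independent Gaussian matrix. The *smoothed density* $\phi$ of $\mathcal X$ is the density of $\sqrt{1-\tau}X+\sqrt\tau\,\Xi$ relative to the Gaussian law. It is unitarily invariant on both sides and satisfies $\phi\le1/\Pr(\mathcal X)$.

**Lemma 4.** Suppose that $\|X\|^2\le b_0m$ and $|\|X\|_F^2-m^2|\le m$ on $\mathcal X$, with $b_0\ge1$. Let $Z$ be a Gaussian $m\times N$ matrix. Let $U,U'$ be semi-unitary $N\times m$ matrices, and let $\rho$ be the diagonal matrix of singular values of $U^HU'$. Then
$$\mathbb E\,\phi(ZU)\phi(ZU')\le\exp(C+Cm\operatorname{tr}\rho^4),\qquad C=C(b_0,\tau).$$

*Proof:* We may assume that $U^HU'=\rho$. Put $\varrho=(1-\tau)\rho$ and $D=\varrho(I-\varrho^2)^{-1}$. By Mehler's formula, the left side is the expectation, over independent copies $X,X'$, of
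$$\det(I-\varrho^2)^{-m}\exp\Big(2\operatorname{Re}\operatorname{tr}(XDX'^H)-\operatorname{tr}\big[\varrho D(X^HX+X'^HX')\big]\Big).$$
Write $X^HX=m(I+\Delta)$ and $X'^HX'=m(I+\Delta')$. Both $\Delta$ and $\Delta'$ have norm at most $b_0$ and trace in $[-1,1]$.

Replace $X$ by $OX$ and apply Lemma 3. The logarithm of the $O$-average is at most
$$m\operatorname{tr}\big[\varrho^2-\varrho^2(2I+\Delta+\Delta')+\varrho(I+\Delta)\varrho(I+\Delta')\big]+Cm\operatorname{tr}\rho^4,$$
where Hölder's inequality bounds the error from replacing $D$ by $\varrho$. The first term equals $m\operatorname{tr}(\varrho\Delta\varrho\Delta')$.

Now conjugate $\Delta'$ by a Haar unitary, which preserves its law. The first term then has mean $\operatorname{tr}(\varrho^2\Delta)\operatorname{tr}\Delta'\le b_0(1+m\operatorname{tr}\rho^4)$. Its gradient has norm at most $2b_0^2m(\operatorname{tr}\rho^4)^{1/2}$. The claim follows from (F2). ∎

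**Lemma 5.** Let $G_0$ and $\Xi$ be independent Gaussian $(N-m)\times N$ matrices. Let $G_0'=(I-D^2)^{1/2}G_0+D\Xi$, where $D$ is diagonal with entries in $[0,1]$, and put $j=\operatorname{tr}D^2$. Let $\rho$ be the diagonal matrix of cosines of the principal angles between the null spaces of $G_0$ and $G_0'$. For every $a>0$ there are $L,C$ such that, if $m\ge L$ and $j\ge Lm$,
$$\mathbb Ee^{am\operatorname{tr}\rho^4}\le Ce^{Cm^4/j^2}.$$

*Proof:* Let $U$ and $U_\perp$ be orthonormal bases of $\ker G_0$ and its complement, and put $A=G_0'U_\perp$. Then $G_0'U=D\Xi U$, where $\Xi U$ is Gaussian and independent of $A$. Solving for $\ker G_0'$ shows that the numbers $\rho_i^{-2}-1$ are the eigenvalues of $(D\Xi U)^H(AA^H)^{-1}D\Xi U$.

Replace $\Xi U$ by a fresh copy $\Xi_0$, which preserves this law. Then use $AA^H\preceq G_0'G_0'^H$ and (F3). This gives a coupling in which
$$\rho_i\le\min\{1,s_i(XT^{-1/2})\},\qquad T=\Xi_0^HD^2\Xi_0,$$
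where $X$ is an independent Gaussian $2m\times m$ matrix.

For large $L$, the event $\{s_m(D\Xi_0)\ge\frac34\sqrt j,\ \|X\|\le3\sqrt m\}$ has probability at least $1/2$, by Bernstein's inequality and a net. Let $t$ be the Frobenius distance from $(\Xi_0,X)$ to this event. By Weyl's inequalities, at most $b=\lfloor16t^2/j\rfloor$ eigenvalues of $T$ are below $j/4$. Also, $s_i(X)\le3\sqrt m+e_i$ with $\sum e_i^2\le t^2$. Hence $\rho_{i+b}\le\min\{1,(6\sqrt m+2e_i)/\sqrt j\}$, and
$$\operatorname{tr}\rho^4\le C(m^3/j^2+t^2/j).$$
Since $\mathbb Ee^{t^2/2}\le2$ by (F2), the lemma holds for large $L$. ∎

Suppose that $G$ is obtained by appending rows $Z$ to a full-rank matrix $G_0$. Let $U$ be an orthonormal basis of $\ker G_0$, and let $Y=ZU$. Then $G^{-1}=[\,G_0^+-UY^{-1}ZG_0^+,\ UY^{-1}]$, so

$$\|G^{-1}\|_F^2=\|G_0^+\|_F^2+\|Y^{-1}\|_F^2+\|Y^{-1}ZG_0^+\|_F^2. \tag{15}$$

**Lemma 6.** Let $G_0$ be a fixed full-rank $(N-r)\times N$ matrix, possibly empty. Suppose that $d\mid r$ and $r+\ln N=o(\ln K)$, and fix $\epsilon>0$. With probability $1-O(K^{-c})$, one can append $r/d$ out of $\lfloor K/2\rfloor$ independent Gaussian $d\times N$ blocks so that
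$$\|G^{-1}\|_F^2\le(1+\epsilon)\big(\|G_0^+\|_F^2+rd/\ln K\big).$$

*Proof:* Assign $K^{1-o(1)}$ candidates to each of the $r/d$ positions. For position $i$, choose the candidate that maximizes $\zeta_i=d^{-1/2}\operatorname{Re}\operatorname{tr}Y_{ii}$. Before selection, this variable is $\mathcal N(0,\frac12)$, and the selection leaves all orthogonal Gaussian coordinates unchanged. Thus $ZG_0^+$ has its unselected law, and
$$Y=\Xi+d^{-1/2}\operatorname{diag}\big((\zeta_i-\zeta_i')I_d\big),$$
with $\Xi$ Gaussian and $\zeta_i'\sim\mathcal N(0,\frac12)$.

For fixed $\eta>0$, the following hold with probability $1-O(K^{-c})$:

- $\min_i\zeta_i\ge(1-\eta)\sqrt{\ln K}$;
- $\max_i|\zeta_i'|+\|\Xi\|\le\eta\sqrt{\ln K}$;
- $\|ZG_0^+\|_F^2\le\eta\|G_0^+\|_F^2\ln K$.

Then $\|Y^{-1}\|^2\le(1+O(\eta))d/\ln K$, and (15) gives the claim. ∎

## Appendix B

*Proof of Theorem 1:* Let $G_{-k}$ be $G_\omega$ without row $k$, and let $v_k=\det(G_{-k}G_{-k}^H)$. Then $|\det G_\omega|^2=v_k\Gamma_k$.

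Choose the other users' combiners to maximize $v_k$, with maximum $v_k^\circ$. Let $w_k$ be a unit null vector of the resulting $G_{-k}$. This choice does not involve $H_k$. Completing it with $C_k\propto H_kw_k$ gives squared determinant $v_k^\circ\|H_kw_k\|^2$. At the maximum-volume configuration, therefore,
$$v_k^\circ\Gamma_k\ge v_k\Gamma_k\ge v_k^\circ\|H_kw_k\|^2 .$$

Since $H_kw_k\sim\mathcal{CN}(0,R_k)$, the first inequality in (5) follows. For the second, factor out $\sum_i\xi_i$, whose expected logarithm is $\psi(M)$. Then use the concavity of the logarithm with the exchangeable weights $\xi_i/\sum_j\xi_j$.

Insert (5) into (4). Under either assumption, the determinants cancel, and $\psi(M+1)-1-\psi(M)=1/M-1$ gives (6). ∎

## Appendix C

*Proof of Theorem 2:* Let $\tilde C_k$ be an orthonormal basis of the range of $R_k^{1/2}C_k$. Let $\tilde{\mathcal R}$ be the offset with blocks $\tilde C_k^H\tilde H_k$. Then

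$$\mathcal R(\omega)=\tilde{\mathcal R}-\sum_k\ln\det(\tilde C_k^HR_k^{-1}\tilde C_k). \tag{16}$$

The correction added to $\tilde{\mathcal R}$ is at most $\sum_k\sum_{i>M-d_k}\ln\lambda_{k,i}$, with equality at the dominant eigenspaces. We may therefore assume that $R_k=I$.

Up to order, there are at most $(N+1)^M$ allocations, so it suffices to treat one. Put
$$\Sigma=\Sigma(\mathbf d)+a_MN,\qquad g=g(\Sigma),\qquad x=\epsilon\Sigma/N,\qquad W_\omega=G_\omega G_\omega^H+xI.$$
By (8), $Nx/g\ge c\sqrt N$. Lemmas 1 and 2 and (9) give, for each fixed $\omega$ and constant $a\ge1$,

$$\Pr\{\Psi(W_\omega)^2\ge ag\}\le e^{-(a-\epsilon-o(1))\Sigma}. \tag{17}$$

*1) Nets.* Only the range of each combiner matters. The Grassmannian of $d$-planes in $\mathbb C^M$ has an $r$-net with at most $(C/r)^{2d(M-d)}$ points. There are at most $\binom KSM^S\le e^{S\ln(K/N)+CN}$ assignments of users. For large $a_M$, we obtain two nets of configurations:

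- a *fine* net, with $r=N^{-2}$ and at most $e^{8\Sigma}$ points;
- a *coarse* net, with $r=N^{-(1+\epsilon)/4}$ and at most $e^{(1+\epsilon)\Sigma}$ points.

With probability at least $1-e^{-N}/K$, we have $\max_k\|H_k\|_F^2\le C(N+\ln K)$. Every $\omega$ then has a fine neighbor $\omega'$ with $\|G_\omega-G_{\omega'}\|^2\le Cx/N^2$. This implies $G_\omega G_\omega^H\preceq(1+C/N)W_{\omega'}$. It thus suffices to prove $\mathcal R(W_\omega)\le N(\ln g+O(\epsilon))$ on the fine net.

*2) The case $\ln K\ge\ln^2N$.* The fine net now has at most $e^{(1+o(1))\Sigma}$ points. The claim follows from (17) with $a=1+4\epsilon$.

*3) The case $\ln K<\ln^2N$.* Here $\Sigma=N^{1+o(1)}$ and $g=N^{1/2+o(1)}$. By (17), except with probability $e^{-c\Sigma}$, we have $\Psi^2\le10g$ on the fine net and $\Psi^2\le(1+4\epsilon)g$ on the coarse net.

Put $y=\epsilon^2/g$, $A=(GG^H+xI)^{-1}$, $D=\operatorname{diag}(A_{kk}+yI)$, and $F(G)=-N^{-1}\ln\det D$. Since $\ln(1+t)\le\sqrt t$,

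$$F(G_\omega)\le\mathcal R(W_\omega)/N\le F(G_\omega)+\sqrt y\,\Psi(W_\omega). \tag{18}$$

The gradient of $F$ is $2N^{-1}AD^{-1}AG$. We have $\|A\|\le1/x$, $\|A^{1/2}G\|\le1$, and $\|D^{-1}A^{1/2}\|_F^2\le N/y$. Therefore
$$\operatorname{Lip}(F)^2\le\frac4{Nx^2y}\le N^{-1/2+o(1)}.$$

Consider a fine point and its coarse neighbor. After rotations within blocks, which preserve $F$, their rows are $z_i\cos\theta_i+z_i'\sin\theta_i$ and $z_i$. Here the $z_i,z_i'$ are independent Gaussian rows and $\max_i\theta_i^2\le CN^{-(1+\epsilon)/2}$.

We use the Maurey–Pisier interpolation [23]. Along the path with angles $t\theta_i$, $0\le t\le1$, the velocity is independent of the position and has Gaussian rows scaled by $\theta_i$. By Jensen's inequality, the increment of $F$ is sub-Gaussian with variance proxy $C\operatorname{Lip}(F)^2\max_i\theta_i^2$. It exceeds $\epsilon$ with probability at most $\exp(-N^{1+\epsilon/2-o(1)})$.

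A union bound over the fine net, together with (18), gives $\mathcal R(W_\omega)/N\le\ln g+(5+\sqrt{10})\epsilon$ there. Since $\Sigma\ge c(N+\ln K)$, the total failure probability is at most $K^{-c}$. ∎

## Appendix D

*Proof of Theorem 3:* Put $\Sigma=\Sigma_d$ and $g=g(\Sigma)$. The assumptions imply $\Sigma/N\to\infty$, so Theorem 2 and (9) give the upper bound.

For the lower bound, confine each $\tilde C_k$ to a ball of small fixed radius around the dominant eigenspace. This costs at most $\epsilon N$ in (16), and we may then take $R_k=I$. We will find an $\omega$ such that

$$h(G_\omega)\ge(1-O(\epsilon))g, \tag{19}$$

except with probability $O((N+\ln K)^{-c})$.

By (3), this proves (13). Indeed, $\tilde{\mathcal R}/N$ is at most $\ln\max_k\|\tilde H_k\|_F^2$, and its maximum is at least its value at a fixed configuration. Both bounds have $L^2$ norm $O(\ln(N+\ln K))$, and $\ln g$ has the same order. The exceptional events therefore contribute $o(1)$.

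Passing to subsequences, assume that $\Sigma/N^2\to\kappa\in[0,\infty]$. There are $N/d$ positions to fill. We assign a separate group of $K_0=\max\{1,\lfloor K/(2N)\rfloor\}$ users to each.

### Case 1: $\kappa=\infty$

Fix the combiners and apply Lemma 6 with $r=N$. Since $g\sim d^{-1}\ln K$, this gives (19).

### Case 2: $0<\kappa<\infty$

Fix the combiners, and note that $\ln K_0\sim d\kappa N$. Let $\gamma=(1-\epsilon)\lim g/N$, so that $J(\gamma)\le(1-\epsilon)\kappa$.

Let $\Lambda$ be the diagonal matrix whose squared entries are $N$ times the quantiles of $\mu_\gamma$. Let $\mathcal X$ consist of the matrices whose ordered singular values are within $\eta\sqrt N$ of those of $\Lambda$. Let $G=\sqrt{1-\tau}X+\sqrt\tau\,\Xi$ have the smoothed density $\phi$ of $\mathcal X$. For small $\tau$ and $\eta$, this $G$ satisfies (19) except with probability $e^{-cN}$.

For a nonempty set $I$ of positions, containing $s=d|I|$ rows, let $\phi_I$ be the marginal density of $G_I$. Put $\ell_I=\ln\phi_I$. The row blocks are exchangeable, so Han's inequality for relative entropy [24] and (F1) give
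$$\mathbb E\ell_I(G_I)\le\frac sN\,\mathbb E\ln\phi(G)\le(1-\epsilon+o(1))\kappa sN.$$

We next show that $\ell_I(G_I)$ is concentrated. The density $\phi_I$ is a mixture of Gaussian likelihood ratios whose centers have norm at most $C\sqrt{sN}$. Thus
$$\|\nabla\ell_I(y)\|_F\le C(\|y\|_F+\sqrt{sN}),$$
with $C$ independent of $\eta\le1$.

Let $G^0$ be obtained from $G$ by replacing $X$ with $O_1\Lambda O_2$, where $O_1,O_2$ are its Haar singular-vector matrices. This changes $\ell_I$ by at most $C\eta(\|\Xi_I\|_F^2+sN)$. Applying (F2) in the variables $(O_1,O_2,\Xi)$ gives, for small $t$,
$$\mathbb E\exp\big(t[\ell_I(G_I^0)-\mathbb E\ell_I(G_I^0)]\big)\le\mathbb Ee^{Ct^2(\|\Xi_I\|_F^2+sN)}\le e^{C't^2sN}.$$
For small $\eta$, it follows that
$$\Pr\{\ell_I(G_I)>(1-\epsilon/2)\kappa sN\}\le e^{-csN}.$$
Let $\mathcal E$ be the set of matrices that satisfy (19) and have $\ell_I\le(1-\epsilon/2)\kappa sN$ for every $I$. A union bound shows that $G\in\mathcal E$ with probability $1-O(e^{-cN})$.

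Let $\mathcal Z$ be the average of $(\phi1_{\mathcal E})(G_\omega)$ over all choices of one user per group. Then $\mathbb E\mathcal Z=1-O(e^{-cN})$. Grouping pairs of choices by the set $I$ on which they agree gives
$$\mathbb E\mathcal Z^2\le\sum_IK_0^{-|I|}e^{(1-\epsilon/2)\kappa d|I|N}\le1+O(e^{-cN}).$$
Hence $\mathcal Z>0$ except with probability $O(e^{-cN})$, which proves (19).

### Case 3: $\kappa=0$

We first reduce the problem to an $m\times m$ matrix with $m\asymp g$. We then combine a second moment bound with Gaussian concentration.

*1) The target set.* Fix $\gamma\le\epsilon$ so small that $J(\gamma)\le(1+\epsilon)\frac{27}{32}\gamma^2$ and $\mu_\gamma$ has mean below $1+\epsilon$. Let $m$ be the multiple of $d$ nearest to $(1-\epsilon)g/\gamma$, and put $p=N-m$. Then $\sqrt N\ll m\ll N$.

For a large constant $b_0$, let $\mathcal X$ be the set of $m\times m$ matrices satisfying
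$$|\|X\|_F^2-m^2|\le m,\qquad \frac m{b_0}I\preceq X^HX\preceq b_0mI,\qquad\|X^{-1}\|_F^2\le\frac{1+2\epsilon}\gamma.$$
The norm of a Gaussian matrix is independent of its direction, and the first condition has probability bounded away from zero. Therefore (F1) and (8) give
$$\Pr(\mathcal X)\ge e^{-m^2(J(\gamma)+o(1))}\ge e^{-(1-\epsilon)\Sigma}.$$
Let $\phi$ be the smoothed density of $\mathcal X$. For small $\tau$, a matrix $Y$ with this density satisfies, with probability $1-o(1)$,

$$\|Y^{-1}\|^2\le2b_0/m,\qquad\|Y^{-1}\|_F^2\le(1+3\epsilon)/\gamma. \tag{20}$$

*2) The family and its first moment.* Fix the users and combiners in the last $m/d$ positions. Their rows form a Gaussian $m\times N$ matrix $Z$.

Define a probability measure $\pi$ on configurations by choosing the other positions independently. Each position receives a uniform user from its group. Its combiner is uniform in the prescribed ball if $\ln K<\ln^2N$, and is fixed otherwise. Let $G_{0,\omega}$ contain the first $p$ rows, and let $U_\omega$ be an orthonormal basis of its null space.

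Call $\omega$ *regular* if $\|G_{0,\omega}^+\|_F^2\le(1+\epsilon)p/m$. By (F3), Chebyshev's inequality, and Markov's inequality, the regular configurations have $\pi$-mass at least $1/2$ except with probability $O(m^{-2})$.

Let $\mathcal E_\omega$ be the set of $Z$ for which $Y=ZU_\omega$ satisfies (20) and
$$\|G_\omega^{-1}\|_F^2\le(1+\epsilon)^2\,\frac Nm\Big(1+\frac{1+3\epsilon}\gamma\Big)=(1+O(\epsilon))\frac Ng.$$
Weighting the law of $Z$ by $\phi(ZU_\omega)$ leaves $ZG_{0,\omega}^+$ independent of $Y$, with its original law. For regular $\omega$, (15) and Markov's inequality therefore give $\mathcal E_\omega$ weighted probability at least $\epsilon/2$. Thus
$$\mathcal Z=\int\phi(ZU_\omega)1_{\mathcal E_\omega}\,d\pi(\omega)\qquad\text{satisfies}\qquad\mathbb E_Z\mathcal Z\ge\epsilon/4 .$$

*3) The second moment.* Draw $\omega,\omega'$ independently from $\pi$, and put $\chi=\mathbb E\,\phi(ZU_\omega)\phi(ZU_{\omega'})$, with the expectation over all channels.

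After rotations within blocks, $G_{0,\omega}$ and $G_{0,\omega'}$ have the joint law in Lemma 5, with $j=\sum_ij_i$. Here $j_i=d$ if position $i$ has different users. Otherwise, $j_i$ is the squared chordal distance between the two combiners. The bound on $\phi$ and Lemmas 4 and 5 give

$$\chi\le e^{(1-\epsilon)\Sigma}\ \text{ always},\qquad\chi\le Ce^{Cm^4/j^2}\ \text{ if }j\ge Lm. \tag{21}$$

We claim that, for a small constant $\delta_0$, pairs with $j\le\delta_0N$ contribute $o(1)$ to the average of $\chi$.

Suppose first that $\ln K\ge\ln^2N$, and take $\delta_0=\epsilon/2$. Then
$$\Pr\{j\le\delta_0N\}\le2^NK_0^{-(p-\delta_0N)/d}\le e^{-(1-\epsilon/2-o(1))\Sigma},$$
and the claim follows from the first bound in (21).

Suppose next that $\ln K<\ln^2N$. The volume of small Grassmannian balls gives
$$\mathbb Ee^{-sj_i}\le e^{-sd}+CK_0^{-1}s^{-d(M-d)}.$$
Chernoff's bound with $s=1/\delta+\ln K_0$ yields, for $0<\delta<1$,
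$$\ln\Pr\{j\le\delta N\}\le CN+\delta N\ln K_0-p\Big((M-d)\ln\frac1\delta+\frac1d\ln K_0\Big).$$
For $\delta_1=N^{-1/2+\epsilon/4}$, the right side is at most $-(1-\epsilon/2-o(1))\Sigma$. The first bound in (21) thus handles $j\le\delta_1N$.

For a small constant $\delta_0$, the right side is at most $-N$, because $d<M$ or $K_0\to\infty$. In the range $\delta_1N<j\le\delta_0N$, we have $m=N^{1/2+o(1)}$, so $j\ge Lm$ and $m^4/j^2=o(N)$. The second bound in (21) handles this range and proves the claim.

It follows that $\mathbb E\mathcal Z^2\le Ce^{Cm^4/N^2}$. Apply Markov's inequality to the first $p/d$ groups, and then Cauchy–Schwarz in $Z$. Except with probability $O(1/N)$ over those groups,

$$\Pr\nolimits_Z\Big\{Z\in\bigcup_\omega\mathcal E_\omega\Big\}\ge cN^{-1}e^{-Cm^4/N^2}. \tag{22}$$

*4) From small to high probability.* By (22) and (F2), except with probability $O(1/N)$, there are $\omega$ and $Z_\star\in\mathcal E_\omega$ such that
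$$\|Z-Z_\star\|_F^2\le C(m^4/N^2+\ln N).$$
Splitting the singular values, write $Z-Z_\star=E_1+E_2$, where
$$\|E_1\|\le\epsilon\sqrt{m/(2b_0)},\qquad\operatorname{rank}E_2\le b:=\big\lfloor C(m^3/N^2+m^{-1}\ln N)\big\rfloor.$$
Let $Y_\star=Z_\star U_\omega$. Adding $E_1$ to $Z_\star$ multiplies the inverse of the full matrix on the left by $(I+U_\omega Y_\star^{-1}E_1)^{-1}$. By (20), this factor has norm at most $1/(1-\epsilon)$.

Hence $G_\omega$ differs by rank at most $b$ from a matrix that satisfies (19). If $\ln K<\ln^2N$, then $b=0$ for large $N$, and we are done.

*5) Replacing a few users.* If $\ln K\ge\ln^2N$, then $m^2\asymp N\ln K$, so $b=o(\ln K)$. Assume that $b\ge1$. The family is finite in this case, so $G_\omega$ is almost surely invertible. By the Eckart–Young theorem, the eigenvalues $v_1\ge v_2\ge\cdots$ of $V=(G_\omega G_\omega^H)^{-1}$ satisfy
$$\sum_{i>b}v_i\le(1+O(\epsilon))N/g.$$

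We use the volume-sampling argument of Guruswami and Sinop [21]. Delete a set $T$ of $n=\lceil b/\epsilon\rceil$ rows, chosen with probability proportional to $\det V_{TT}$. The remaining matrix $G_0$ satisfies $\|G_0^+\|_F^2=\sum_{i\notin T}\det V_{T+i,T+i}/\det V_{TT}$. With $e_n$ denoting the elementary symmetric polynomials,
$$\mathbb E\|G_0^+\|_F^2=(n+1)\frac{e_{n+1}(v)}{e_n(v)}\le\frac{n+1}{n+1-b}\sum_{i>b}v_i .$$
The inequality holds because every $(n+1)$-set contains at least $n+1-b$ indices above $b$. Some $T$ therefore gives $\|G_0^+\|_F^2\le(1+O(\epsilon))N/g$.

Delete also the other rows of the affected users, which cannot increase $\|G_0^+\|_F$. In total, $r\le dn=o(\ln K)$ rows have been removed. At least $K/2$ users have not been examined, and Lemma 6 fills the vacant positions from them. Since $rd/\ln K\to0$ and $N/g\to\infty$, the resulting configuration satisfies (19). ∎

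## Appendix E

*Proof of Corollary 1:* Apply Appendices C and D to the $N$ scheduled ZFC users, with $K=N$ and $d=1$. All users are scheduled, so the maximal correction in (16) is $\sum_k\ln\lambda_{k,M}$. Bounded condition numbers allow a common ball radius in Appendix D. By (8), $g(\Sigma_1)^2\sim\frac{16}{27}(M-1)N\ln N$. Substitution into (4) gives (14). ∎

*Proof of Corollary 2:* Since $d_k^2\ge3d_k-2$, we have $\sum_kd_k(M-d_k)\le N(M-1)-2(N-S)$. Therefore
$$\Sigma(\mathbf d)\le\Big(1-\frac{N-S}{N(M-1)}\Big)\Sigma_1 .$$
Also, $a_MN=o(\Sigma_1)$, and the eigenvalue term in (11) is at most $N\ln\lambda_M$. Theorem 2, (9), and Theorem 3 with $d=1$ give the first claim. Applying it to a maximizer, whose offset is at least $\mathcal R_1$, gives $S=N-o(N)$.

For BD, use $\Sigma_M\le\Sigma_1/M$ in the same way. The $L^2$ bounds in Appendix D justify taking expectations. ∎
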